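\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ii{\mathrm i}
\def\dd{\mathrm d}
\def\e{\mathrm e}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\vep{\varepsilon}
\def\1{{\bf 1}}
\def\cov{\operatorname{cov}}
\newcommand{\noi}{\noindent}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Sample covariances of the random-coefficient AR(1) panel:\\ all exponents and sharp moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sample covariances of $N$ independent random-coefficient AR(1) series of length $n$, for every exponent $\beta>0$ of the mixing density at the unit root and every joint growth rate of $N$ and $n$. At cross-sectional lags we prove functional limit theorems assuming only that the innovations have finite variance. At temporal lags we give a necessary and sufficient condition for the corresponding theorem. It always holds for $\beta<1$, and it holds at all rates under less than a fourth moment exactly when $\beta\le2$. For heavier, regularly varying tails we find a further scaling transition, at which an independent stable L\'evy process enters the limit.
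\end{abstract}

\section{Introduction}

A panel of heterogeneous and persistent series is commonly modelled by independent copies $X_1,X_2,\dots$ of the stationary random-coefficient AR(1) (RCAR(1)) process
\begin{equation}\label{ar}
X(t)=aX(t-1)+\vep(t),\qquad t\in\Z .
\end{equation}
Throughout, the $\vep(t)$ are i.i.d.\ copies of a r.v.\ $\vep$ with $\E\vep=0$ and $\E\vep^2=1$. The coefficient $a$ is independent of them and has density
\begin{equation}\label{mix}
\psi(u)(1-u)^{\beta-1},\qquad u\in[0,1),
\end{equation}
where $\beta>0$, $\psi$ is bounded and $\psi(u)\to\psi_1>0$ as $u\uparrow1$. Given $a$, the autocovariance of $X$ is $g_t(a):=a^{|t|}/(1-a^2)$. Its mean $\gamma(t):=\E g_t(a)$ is finite for $\beta>1$ and is not summable for $1<\beta\le2$. This source of long memory goes back to Robinson \cite{rob} and Granger \cite{gra}.

Pilipauskait\.e and Surgailis \cite{ps} showed that the limit law of the sample mean $\bar X_{N,n}:=(Nn)^{-1}\sum_{i=1}^N\sum_{u=1}^nX_i(u)$ depends on the relative growth of $N$ and $n$. Ned\'enyi and Pap \cite{np} obtained iterated limits of the mean at $\beta=2$, and Pilipauskait\.e, Skorniakov and Surgailis \cite{pss} treated the mean under infinite variance. The work closest to ours is Leipus, Philippe, Pilipauskait\.e and Surgailis \cite{lpps}. It concerns the sample covariances
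\begin{equation}\label{cov}
\widehat\gamma_{N,n}(t,s):=\frac1{Nn}\sum_{1\le i,i+s\le N}\ \sum_{1\le u,u+t\le n}(X_i(u)-\bar X_{N,n})(X_{i+s}(u+t)-\bar X_{N,n})
\end{equation}
and the partial sums
\[
S^{t,s}_{N,n}(\tau):=\sum_{i=1}^N\sum_{u=1}^{\fl{n\tau}}X_i(u)X_{i+s}(u+t),\qquad\tau\ge0 .
\]
That paper finds finite-dimensional limits, one lag at a time. For cross-sectional lags ($s\ne0$) it omits $\beta=3/2$, omits $\beta=1$ when $N/n^2\to\infty$, and needs more than two moments when $N/n^{2\beta}\to0$. It also leaves aside the rates at which the correction for the sample mean competes with the main term. For temporal lags ($s=0$) it omits $\beta=1$ and $\beta=2$ and assumes $\E\vep^4<\infty$.

It is natural to ask whether the description extends to all $\beta>0$ under $\E\vep^2=1$ alone. The answer is yes for cross-sectional lags (Theorem \ref{thmC} and Corollary \ref{corC}). For temporal lags it is yes if and only if $\beta<1$. Theorem \ref{thmT} gives the exact condition along any given sequence $(N,n)$, and Theorem \ref{thmM} gives the exact moment condition for all sequences at once. Table \ref{tab} summarizes these results. The convergence is functional and holds jointly over the lags of each type.

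\begin{table}[htbp]
\centering
\begin{tabular}{|l|l|l|}
\hline
Parameter region & Mutual rate of $N,n$ & Limit distribution\\ \hline
$0<\beta<3/2$ & $N/n^{2\beta}\to0$ & symmetric $(4\beta/3)$-stable\\
$0<\beta<3/2$ & $N/n^{2\beta}\to c\in(0,\infty)$ & intermediate Poisson\\
$0<\beta<1$ & $N/n^{2\beta}\to\infty$ & symmetric $(2\beta)$-stable\\
$\beta=1$ (new) & $N/n^{2}\to\infty$ & Gaussian, logarithmic normalization\\
$1<\beta<3/2$ & $N/n^{2\beta}\to\infty$ & Gaussian\\
$\beta=3/2$ (new) & arbitrary & Gaussian, logarithmic normalization\\
$\beta>3/2$ & arbitrary & Gaussian\\ \hline
\end{tabular}

\smallskip a) cross-sectional lags, under finite variance only \medskip

\begin{tabular}{|l|l|l|}
\hline
Parameter region & Limit distribution & Condition $(M_\beta)$, as $y\to\infty$\\ \hline
$0<\beta<1$ & $\beta$-stable or intermediate Poisson & none\\
$\beta=1$ (new) & $1$-stable or intermediate Poisson & $\E[\vep^2;\vep^2>y]=o(1/\log y)$\\
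$1<\beta<2$ & $\beta$-stable or intermediate Poisson & $\P(\vep^2>y)=O(y^{-\beta})$\\
$\beta=2$ (new) & Gaussian, logarithmic normalization & $\E[\vep^4;\vep^2\le y]=O(\log y)$\\
$\beta>2$ & Gaussian & $\E\vep^4<\infty$\\ \hline
\end{tabular}

\smallskip b) temporal lags; the limits hold at all rates if and only if $(M_\beta)$ holds
\caption{Limit distributions of $S^{t,s}_{N,n}(1)$.}\label{tab}
\end{table}

\begin{remark}
(i) In \cite[Remark 1.1]{lpps} the fourth moment is regarded as essential at temporal lags. Table \ref{tab} confirms this for $\beta>2$ and shows that less suffices for $\beta\le2$.

\smallskip\noi (ii) If $\vep^2$ has tail index $\kappa\in(1,\beta\wedge2)$, a $\kappa$-stable L\'evy process takes over once $N$ is large enough relative to $n$ (Theorem \ref{thmK}). It comes from the squared innovations, as in the single-series theory of Davis and Resnick \cite{dr}.

\smallskip\noi (iii) Outside the cases marked as new, the limit processes in Table \ref{tab} and their scalings are those of \cite{lpps}. That finite variance suffices for $s\ne0$ and $\beta>3/2$ was noted in \cite[Remark 3.1]{lpps}. Our proofs cover these cases too. They condition on the coefficients and use Poisson approximation in place of Bernstein blocks.

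\smallskip\noi (iv) We do not treat infinite variance, negative coefficients, or an extra slowly varying factor in \eqref{mix}. Theorem \ref{thmK} asserts only finite-dimensional convergence.
\end{remark}

Section 2 collects the tools and defines the limit processes. Sections 3 and 4 deal with cross-sectional and temporal lags, respectively. Three auxiliary proofs are in the Appendix. Statements of \cite{lpps} are numbered as in its arXiv version.

\section{Preliminaries}

We write $x:=1-a$ and $x_i:=1-a_i$. The symbols $\E_a,\P_a,\cov_a$ refer to conditioning on all the coefficients. Limits are taken along a sequence with $N,n\to\infty$. Constants $C,c>0$ may depend on the fixed lags and times, but not on $N$, $n$ or the coefficients. The arrow $\Rightarrow$ denotes weak convergence in $D[0,\infty)$ to a continuous process. The letters $Z,Z_1,Z_2$ denote independent standard normal r.v.s. Put
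\[
\lambda:=N^{1/(2\beta)}/n,\qquad\lambda^*:=N^{1/\beta}/n,\qquad x_0:=N^{-1/\beta}.
\]
Every sequence has a subsequence along which $\lambda$ and $\lambda^*$ have limits $\lambda_\infty,\lambda^*_\infty\in[0,\infty]$.

\medskip\noi{\bf\large 2.1. Bilinear forms.} For rows $i,j$ and $t\in\Z$ let
\[
h_k(p,q):=\sum_{u=1}^ka_i^{u-p}a_j^{u-q}\1(u\ge p\vee q),\qquad
Q^t_{ij}(k):=\sum_{p,q:\,(i,p)\ne(j,q+t)}h_k(p,q)\,\vep_i(p)\vep_j(q+t).
\]
If $i\ne j$, then $Q^t_{ij}(k)=\sum_{u=1}^kX_i(u)X_j(u+t)$. If $i=j$, it is the off-diagonal part of that sum. Given the coefficients, $Q^t_{ij}$ is centered and has stationary increments. Since $1-a^2\ge x$ and $1-a_ia_j\ge(x_i+x_j)/2$,
\begin{equation}\label{v}
\sum_{p,q}h_k^2(p,q)=\sum_{u,u'=1}^kg_{u-u'}(a_i)g_{u-u'}(a_j)\le4v_k(x_i,x_j),\qquad v_k(x_1,x_2):=\frac{k^2}{x_1x_2\max\{1,k(x_1+x_2)\}}.
\end{equation}
Note that $v_k\le\max\{k/n,(k/n)^2\}v_n$. For $k=\fl{n\tau}$, $k'=\fl{n\tau'}$ with $\tau,\tau'>0$,
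\begin{equation}\label{c}
\cov_a(Q^t_{12}(k),Q^{t'}_{12}(k'))=\sum_{u\le k,\,u'\le k'}g_{u-u'}(a_1)g_{u-u'+t-t'}(a_2)
\sim\frac{n^2}{4x_1x_2}\int_0^\tau\!\!\int_0^{\tau'}\e^{-nr|u-u'|}\dd u'\dd u ,
\end{equation}
where the equivalence holds as $n\to\infty$ and $r:=x_1+x_2\to0$. The double integral tends to $\tau\tau'$ if $nr\to0$, and is equivalent to $2(\tau\wedge\tau')/(nr)$ if $nr\to\infty$.

The next two lemmas give tightness from second moments alone. They are proved in the Appendix.

\begin{lemma}\label{lemmax}
Let $(\zeta_j,\zeta_j')$ be independent pairs of centered r.v.s, and let $f_j:\{0,\dots,K\}\to[0,1]$ be nondecreasing. Whenever the right sides are finite,
\[
\E\max_k\Big(\sum_jf_j(k)\zeta_j\Big)^2\le4\sum_j\E\zeta_j^2,\qquad
\E\max_k\Big(\sum_{j\ne l}c_{jl}f_j(k)\zeta_j\zeta'_l\Big)^2\le16\sum_{j\ne l}c_{jl}^2\,\E\zeta_j^2\,\E\zeta_l'^2 .
\]
\end{lemma}

\begin{lemma}\label{lemtight}
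Fix $t\in\Z$ and $s\ge0$, and let $A=A_{N,n}>0$. If $W:=A^{-2}\sum_{i=1}^Nv_n(x_i,x_{i+s})=O_{\rm p}(1)$, then the processes $A^{-1}\sum_{i=1}^NQ^t_{i,i+s}(\fl{n\tau})$ are tight in $D[0,\infty)$, with continuous limit points.
\end{lemma}

\noi{\bf\large 2.2. Three known results.} Let ${\cal Y}(u;y):=\int_{-\infty}^u\e^{-y(u-s)}\dd B(s)$, $y>0$, where $B$ is a standard Brownian motion. Let ${\cal Y}_1,{\cal Y}_2$ be independent copies of ${\cal Y}$.

\begin{proposition}\label{tools}
(a) {\rm(\cite[Theorem 5.2]{dj}; see also \cite{bgk}.)} Consider a sequence of forms $\sum_{j\ne l}c_{jl}\vep_j\vep_l$ in i.i.d.\ copies of $\vep$, with symmetric square-summable matrices. If the variances tend to $\sigma^2$ and the operator norms of the matrices tend to $0$, then the forms converge in distribution to $N(0,\sigma^2)$.

\smallskip\noi(b) {\rm(\cite[Theorem 1]{agg}.)} Let $I_e$ be finitely many indicators, with $I_e$ independent of $(I_f)_{f\notin{\cal N}_e}$ and $e\in{\cal N}_e$. Then
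\[
\Big|\P\Big(\sum_eI_e=0\Big)-\exp\Big\{-\sum_e\E I_e\Big\}\Big|\le\sum_e\sum_{f\in{\cal N}_e}\E I_e\,\E I_f+\sum_e\sum_{f\in{\cal N}_e\setminus\{e\}}\E I_eI_f .
\]

\noi(c) If $a$ is nonrandom, $m\to\infty$ and $mx\to y\in(0,\infty)$, then $m^{-1/2}X(\fl{m\,\cdot})$ converges weakly to ${\cal Y}(\cdot\,;y)$, uniformly on compact intervals.
\end{proposition}

Part (a) extends from finite to infinite matrices by truncation. Part (c) is the usual local-to-unity limit. It follows from Lindeberg's theorem for the initial value, Donsker's theorem and summation by parts.

\medskip\noi{\bf\large 2.3. The cross-sectional limit processes.} Let $\mu(\dd y):=(y_1y_2)^{\beta-1}\dd y_1\dd y_2$ on $\R_+^2$. For $0<l<\infty$ put
\[
z_l(\tau;y):=l^{1/2}\int_0^{\tau/l}{\cal Y}_1(u;y_1){\cal Y}_2(u;y_2)\dd u,\qquad z_0(\tau;y):=\frac{B(\tau)}{\sqrt{2y_1y_2(y_1+y_2)}}.
\]
For $\beta<3/2$ and $0\le l<\infty$ define the process ${\cal Z}_{\beta,l}$ by
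\begin{equation}\label{Z}
\log\E\,\e^{\ii\sum_j\theta_j{\cal Z}_{\beta,l}(\tau_j)}=\psi_1^2\int\E\big[\e^{\ii\sum_j\theta_jz_l(\tau_j;y)}-1\big]\mu(\dd y).
\end{equation}
The integrand is bounded by $C\min\{1,(y_1y_2(y_1+y_2))^{-1}\}$, which is integrable by \eqref{tail} below. For $l>0$ this is the rescaled intermediate process of \cite{lpps}. For $l=0$ it is ${\cal A}^{1/2}B$, where ${\cal A}$ is positive, $(2\beta/3)$-stable and independent of $B$. For $\beta<1$ define the symmetric stable r.v.\ $V_{2\beta}$ by
\begin{equation}\label{V}
\log\E\,\e^{\ii\theta V_{2\beta}}=2\psi_1^2\int_0^\infty\E\big[\e^{\ii\theta Z_1Z_2/(2\sqrt z)}-1\big]z^{\beta-1}\dd z=-\frac{\psi_1^2\,2^{1-2\beta}\Gamma(\beta+\frac12)\Gamma(1-\beta)}{\beta\sqrt\pi}|\theta|^{2\beta}.
\end{equation}
For $\beta<1$ we also need the limit $\bar W_l$, $l\in[0,\infty]$, of the sample mean, found in \cite{ps}:
\[
\log\E\,\e^{\ii\theta\bar W_l}=\psi_1\int_0^\infty\big(\e^{-\theta^2\sigma_l^2(y)/2}-1\big)y^{\beta-1}\dd y,\qquad
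\sigma^2_l(y):=\frac1{2y(1\wedge l)}\int_0^1\!\!\int_0^1\e^{-y|u-u'|/l}\dd u\,\dd u'.
\]
At the endpoints, $\sigma_0^2(y):=y^{-2}$ and $\sigma^2_\infty(y):=(2y)^{-1}$.

\medskip\noi{\bf\large 2.4. The temporal limit processes.} Put $z^*_0(\tau;y):=\tau/(2y)$ and $z_l^*(\tau;y):=\int_0^\tau{\cal Y}^2(u/l;y)\dd u$ for $0<l\le\infty$. Let $\chi(y)$ be $0$, $\1(y>1)$ or $1$ according as $\beta<1$, $\beta=1$ or $\beta>1$. For $\beta<2$ define ${\cal Z}^*_{\beta,l}$ by
\begin{equation}\label{Zs}
\log\E\,\e^{\ii\sum_j\theta_j{\cal Z}^*_{\beta,l}(\tau_j)}=\psi_1\int_0^\infty\E\Big[\e^{\ii\sum_j\theta_jz^*_l(\tau_j;y)}-1-\ii\chi(y)\sum_j\frac{\theta_j\tau_j}{2y}\Big]y^{\beta-1}\dd y .
\end{equation}
The integral converges because $z^*_l(\tau;y)$ has mean $\tau/(2y)$ and second moment $O(y^{-2})$. For $l=0$ and $l=\infty$ the process is a line with a totally skewed $\beta$-stable slope. For $\beta\ne1$ these are the limits in \cite[Theorem 4.1]{lpps}.

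\section{Asymptotic distribution of cross-sectional sample covariances}

Since $\widehat\gamma_{N,n}(t,s)=\widehat\gamma_{N,n}(-t,-s)$, we take $s\ge1$. Put $M:=Nn\bar X_{N,n}$. For $\beta<1$ let $\bar A:=nN^{1/(2\beta)}(1\wedge\lambda^*)^{1/2}$.

\begin{theorem}\label{thmC}
Assume only $\E\vep=0$, $\E\vep^2=1$ and \eqref{mix}. In each of the following cases $A^{-1}S^{t,s}_{N,n}\Rightarrow{\cal S}^{t,s}$, jointly over $t\in\Z$ and $s\ge1$.
\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
& & $A$ & ${\cal S}^{t,s}(\tau)$\\ \hline
(i) & $\beta<3/2$, $\lambda\to\lambda_\infty<\infty$ & $n^{1/2}N^{3/(4\beta)}$ & ${\cal Z}_{\beta,\lambda_\infty}(\tau)$\\
(ii) & $\beta<1$, $\lambda\to\infty$ & $n(N\log\lambda)^{1/(2\beta)}$ & $\tau V_{2\beta}$\\
(iii) & $\beta=1$, $\lambda\to\infty$ & $nN^{1/2}\log\lambda$ & $2^{-1/2}\psi_1\tau Z$\\
(iv) & $1<\beta<3/2$, $\lambda\to\infty$ & $n^{2-\beta}N^{1/2}$ & $\sigma B_{2-\beta}(\tau)$\\
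(v) & $\beta=3/2$ & $(Nn\log(n\wedge N^{1/3}))^{1/2}$ & $(\pi/2)^{1/2}\psi_1B(\tau)$\\
(vi) & $\beta>3/2$ & $(Nn)^{1/2}$ & $B^t(\tau)$
\end{tabular}
\end{center}
Here $B_{2-\beta}$ is a standard fractional Brownian motion, $\sigma^2:=\psi_1^2\Gamma(\beta-1)^2/(4(2-\beta)(3-2\beta))$, and $(B^t)_{t\in\Z}$ is centered Gaussian with $\E B^t(\tau)B^{t'}(\tau')=(\tau\wedge\tau')\sum_{h\in\Z}\gamma(h)\gamma(h+t-t')$.

The families $({\cal S}^{t,s})_{t\in\Z}$, $s\ge1$, are i.i.d. In cases (i)--(v), ${\cal S}^{t,s}$ is the same process for all $t$. If $\beta<1$ and $\lambda^*\to\lambda^*_\infty$, the convergence is joint with $M/\bar A\to_{\rm d}\bar W:=\bar W_{\lambda^*_\infty}$, and $\bar W$ is independent of all the ${\cal S}^{t,s}$.
\end{theorem}

\begin{corollary}\label{corC}
In the setting of Theorem \ref{thmC}, if $\beta\ge1$, then $(Nn/A)\widehat\gamma_{N,n}(t,s)\to_{\rm d}{\cal S}^{t,s}(1)$. If $\beta<1$, $\lambda^*\to\lambda^*_\infty$ and $\bar A^2/(NnA)\to\rho\in[0,\infty]$, then
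\[
\frac{Nn}A\,\widehat\gamma_{N,n}(t,s)\to_{\rm d}{\cal S}^{t,s}(1)-\rho\bar W^2\quad(\rho<\infty),\qquad
\Big(\frac{Nn}{\bar A}\Big)^2\widehat\gamma_{N,n}(t,s)\to_{\rm d}-\bar W^2\quad(\rho=\infty).
\]
The convergence is joint over $t\in\Z$ and $s\ge1$.
\end{corollary}

\begin{remark}
The ratio $\bar A^2/(NnA)$ equals $N^{3/(4\beta)-1}(\lambda^*\wedge1/\lambda^*)^{1/2}$ in case (i) and $N^{1/(2\beta)-1}(\log\lambda)^{-1/(2\beta)}$ in case (ii). So both terms appear in the limit exactly on two curves: $N\asymp n^{2\beta/(5-4\beta)}$ for $\beta\le3/4$, and $N\asymp n^{2\beta/(4\beta-1)}$ for $1/2\le\beta\le3/4$. These curves are excluded in \cite[Corollary 3.1]{lpps}. Our formulas differ from the statements there in two details. The constant in \eqref{V} contains a factor $1/\beta$, as it does in the proof of \cite[Theorem 3.1]{lpps}. The normalization in part (ix) of that corollary needs a factor $n$.
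\end{remark}

The proof is organized around the conditional variances. For a pair of rows $e=\{i,i+s\}$ let $w_e:=A^{-2}v_n(x_i,x_{i+s})$, and let $w:=w_{\{1,2\}}$. In terms of $y_j=nx_j$ we have $w=F(y)/\Lambda$, where
\[
F(y):=\frac1{y_1y_2\max\{1,y_1+y_2\}},\qquad\Lambda:=A^2/n^4 .
\]
By \eqref{mix}, $N\,\P(y\in\cdot\,)\le C\lambda^{2\beta}\mu$. We show in the Appendix that, for $z>0$ and $0<\vartheta\le1$,
\begin{equation}\label{tail}
\begin{gathered}
\mu(F>z)\le\mu\big(y_1y_2(y_1+y_2)<1/z\big)=Cz^{-2\beta/3},\qquad\mu(F>z)\le Cz^{-\beta}(1+\log^+z),\\
\mu(F>z,\ y_1\vee y_2>\vartheta)\le Cz^{-\beta}(1+\log(1/\vartheta)).
\end{gathered}
\end{equation}
In every case, \eqref{G} or \eqref{P1} below gives $\sum_iw_{\{i,i+s\}}=O_{\rm p}(1)$. Tightness then follows from Lemma \ref{lemtight}. It therefore suffices to find the limit for a fixed finite set of triples $(t,s,\tau)$ with $\tau>0$.

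\subsection{Proof of Theorem \ref{thmC}: the Gaussian cases (iii)--(vi)}

Let $R$ be the covariance \eqref{c} divided by $A^2$, so that $|R|\le Cw$. We shall check that, for every $\delta>0$,
\begin{equation}\label{G}
N\P(w>\delta)\to0,\qquad N\E(w\wedge1)\le C,\qquad N\E[R;w\le1]\to\E\,{\cal S}^{t,s}(\tau){\cal S}^{t',s}(\tau').
\end{equation}
This is enough, for the following reasons. The first relation gives $\max_ew_e\to_{\rm p}0$. The first two give $N\E[w^2;w\le1]\le C\delta+o(1)$ for every $\delta$. The pairs with a given $s$ form an $s$-dependent sequence, so by Chebyshev's inequality the conditional covariances of the processes $A^{-1}S^{t,s}_{N,n}$ converge in probability to the stated limits. Processes with different $s$ are conditionally uncorrelated.

Given the coefficients, a linear combination of the $A^{-1}S^{t,s}_{N,n}(\tau)$ is a quadratic form with zero diagonal. Its matrix is a sum of boundedly many block-diagonal matrices, whose blocks correspond to disjoint pairs of rows. By \eqref{v}, its operator norm is at most $C\max_ew_e^{1/2}$. Proposition \ref{tools}(a), applied conditionally along a.s.\ convergent subsequences, gives the limit.

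\medskip\noi{\it Case (iii).} Here $\Lambda=\lambda^2\log^2\lambda$. By \eqref{tail}, $N\P(w>\delta)\le C_\delta/\log\lambda$ and
\[
N\E(w\wedge1)\le\frac C{\log^2\lambda}\int_0^\Lambda\mu(F>z)\dd z\le C .
\]
Take $\vartheta=1/\log\lambda$. The same computation with the last bound in \eqref{tail} shows that the region $y_1\vee y_2>\vartheta$ contributes $O(\log\log\lambda/\log\lambda)$ to $N\E(w\wedge1)$. On its complement, $w=1/(\Lambda y_1y_2)$, and $R\sim\tau\tau'w/4$ uniformly by \eqref{c}. Since $\vartheta^2\Lambda=\lambda^2$,
\[
N\E[R;w\le1]=\frac{\psi_1^2\tau\tau'(1+o(1))}{4\log^2\lambda}\int_{y_1,y_2\le\vartheta,\ y_1y_2\ge1/\Lambda}\frac{\dd y_1\dd y_2}{y_1y_2}+o(1)\to\frac{\psi_1^2\tau\tau'}2 .
\]

\noi{\it Case (iv).} Here $\Lambda=\lambda^{2\beta}\to\infty$, and $F\in L^1(\mu)$ by \eqref{tail}. This gives the first two relations in \eqref{G}. By \eqref{c} and dominated convergence, $N\E[R;w\le1]$ tends to
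\[
\psi_1^2\int\frac{\mu(\dd y)}{4y_1y_2}\int_0^\tau\!\!\int_0^{\tau'}\e^{-(y_1+y_2)|u-u'|}\dd u'\dd u=\frac{\psi_1^2\Gamma(\beta-1)^2}4\int_0^\tau\!\!\int_0^{\tau'}|u-u'|^{2-2\beta}\dd u'\dd u,
\]
which is the covariance of $\sigma B_{2-\beta}$.

\medskip\noi{\it Case (v).} Let $\ell:=\log(n\wedge N^{1/3})$ and $r_0:=\e^{-\ell}$. Then $\Lambda=\lambda^3\ell$, and \eqref{tail} gives $N\P(w>\delta)\le C/(\delta\ell)$. Write $x_1=r\omega$, $x_2=r(1-\omega)$.

The region $r\le r_0$ contributes $o(1)$ to $N\E(w\wedge1)$. Indeed, if $r_0=1/n$, its contribution is at most $C(n/\ell)\int_{r\le1/n}(x_1x_2)^{-1/2}\dd x_1\dd x_2=C/\ell$. If $r_0=N^{-1/3}$, rescaling by $N^{1/3}$ bounds it by
\[
C\int_{y_1+y_2\le1}\min\{1,(\ell y_1y_2(y_1+y_2))^{-1}\}\mu(\dd y)\to0 .
\]
For $r>r_0$ we have
\[
Nw\,\dd\P\le\frac C\ell\,\frac{\dd r}r\,\frac{\dd\omega}{\sqrt{\omega(1-\omega)}},\qquad w\le\frac1{\ell\,\omega(1-\omega)}.
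\]
Hence $N\E[w;r>r_0]\le C$, and the part of this expectation where $w>1$ tends to $0$. The ranges $r\le\ell r_0$ and $r>1/\ell$ contribute $O(\ell^{-1}\log\ell)$ to it. For $\ell r_0<r\le1/\ell$ we have $nr\to\infty$ and $r\to0$, so \eqref{c} yields
\[
N\E[R;w\le1]=\frac{\psi_1^2(\tau\wedge\tau')(1+o(1))}{2\ell}\int_{\ell r_0}^{1/\ell}\frac{\dd r}r\int_0^1\frac{\dd\omega}{\sqrt{\omega(1-\omega)}}+o(1)\to\frac\pi2\psi_1^2(\tau\wedge\tau').
\]

\noi{\it Case (vi).} Now $Nw\le(x_1x_2(x_1+x_2))^{-1}$, which has finite mean. For fixed coefficients, $NR\to(\tau\wedge\tau')\sum_hg_h(a_1)g_{h+t-t'}(a_2)$. Dominated convergence gives \eqref{G}.

\subsection{Proof of Theorem \ref{thmC}: the non-Gaussian cases (i) and (ii)}

By an \emph{item} we mean a pair $e=\{i,i+s\}$ with $i\le N$ or, when $\beta<1$, a single row $i\le N$. The \emph{mark} of a pair is the vector of the values $A^{-1}Q^t_{i,i+s}(\fl{n\tau})$ under consideration. The mark of a row is $\bar A^{-1}\sum_{u=1}^nX_i(u)$. Fix $\delta\in(0,1)$. A pair is \emph{large} if $w_e>\delta$, and a row is large if $x_i\le x_0/\delta$. The other items are \emph{small}.

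\medskip\noi{\it Step 1: small items.} We have $\Lambda=\lambda^3$ in case (i) and $\Lambda=\lambda^2(\log\lambda)^{1/\beta}$ in case (ii). Put $\alpha=2\beta/3$ and $\alpha=\beta$, respectively, so that $\alpha<1$. By \eqref{tail},
\begin{equation}\label{P1}
N\P(w>z)\le Cz^{-\alpha}(1+\log^+z),\qquad z>0 .
\end{equation}
Thus $N\E(w\wedge\delta)\le C\delta^{1-\alpha}$. Marks of distinct pairs are conditionally orthogonal, so the sum over the small pairs has second moment $O(\delta^{1-\alpha})$. Next,
\begin{equation}\label{u}
\E_a\Big(\sum_{u=1}^kX(u)\Big)^2\le2\bar v_k(x),\qquad\bar v_k(x):=\frac{k^2}{x\max\{1,kx\}} .
\end{equation}
We have $\bar A^2=\bar v_n(x_0)$, and $\bar v_n(x)\le\bar A^2x_0/x$ for $x\ge x_0$. So the sum over the small rows has second moment $O(\delta^{1-\beta})$.

\medskip\noi{\it Step 2: one large item.} We show that $N\,\P(\text{the item is large and its mark is in }\cdot\,)$ converges weakly to a finite measure.

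In case (i), put $m=N^{1/(2\beta)}$ and use the variables $y_j=mx_j$. Then $w=1/(y_1y_2\max\{\lambda,y_1+y_2\})$. On $\{w>\delta\}$, the measure $N\P(y\in\cdot\,)$ converges in total variation to the restriction of $\psi_1^2\mu$ to $\{y_1y_2\max\{\lambda_\infty,y_1+y_2\}<1/\delta\}$, by \eqref{tail} and dominated convergence. For fixed $y$ the mark converges in law to the values $z_{\lambda_\infty}(\tau;y)$, the same for all $t$. For $\lambda_\infty>0$ this follows from Proposition \ref{tools}(c). For $\lambda_\infty=0$ the covariances converge by \eqref{c}. The matrix $h_k$ is the product of two convolution operators, of norms at most $1/x_1$ and $1/x_2$, with a projection in between. So the operator norm of $h_k/A$ is at most $\lambda^{1/2}/(y_1y_2)\to0$, and Proposition \ref{tools}(a) applies.

In case (ii), use $y_j=nx_j$ and $\vartheta=1/\log\lambda$. By \eqref{tail}, $N\P(w>\delta,\ y_1\vee y_2>\vartheta)\to0$. On $\{y_1\vee y_2\le\vartheta\}$ we have $w=1/z$ with $z:=\Lambda y_1y_2$. On this event, $N$ times the law of $z$ has density
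\[
(1+o(1))\,\psi_1^2z^{\beta-1}\frac{\log^+(\vartheta^2\Lambda/z)}{\log\lambda},
\]
which tends to $2\psi_1^2z^{\beta-1}$ in $L^1(0,1/\delta)$. Fix $z$, let $y_1\vee y_2\le\vartheta$, and apply Proposition \ref{tools}(c) to each row with $m=1/x_j$. Since $n/m\to0$, the process $x_j^{1/2}X_j(u)$ is asymptotically constant on $|u|\le Cn$, with limit law $N(0,1/2)$. Hence the mark converges in law to the values $\tau Z_1Z_2/(2\sqrt z)$.

For a single row, put $y=x/x_0$. The limiting intensity of $y$ is $\psi_1y^{\beta-1}\dd y$ on $(0,1/\delta]$. For fixed $y$ the mark is a linear form in the innovations, with variance tending to $\sigma^2_{\lambda^*_\infty}(y)$ and with squared coefficients $O(1/n)$. It is therefore asymptotically normal.

\medskip\noi{\it Step 3: large items do not share rows.} We claim that for every $K$
\begin{equation}\label{P3}
N\P(w>\delta,\ x_1\le Kx_0)\to0 .
\end{equation}
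In case (i) the left side is at most $C\mu(y_1y_2(y_1+y_2)<1/\delta,\ y_1\le K/m)$, which tends to $0$. In case (ii), $w>\delta$ forces $x_1x_2<\delta^{-1}(N\log\lambda)^{-1/\beta}$. So the left side is at most $C\,\E\min\{K^\beta,(\delta x_2)^{-\beta}/\log\lambda\}\to0$.

Relation \eqref{P3} covers a large pair containing a large row. For two pairs with a common row, let $p(x_1):=\P(w>\delta\mid x_1)$. This function is nonincreasing and $N\E p(x_1)\le C_\delta$. Hence $p(Kx_0)\le C_\delta K^{-\beta}$ for large $N$, and by \eqref{P3}
\[
N\E p^2(x_1)\le o(1)+C_\delta K^{-\beta}.
\]
Letting $K\to\infty$, we see that any two distinct items with a common row are both large with probability $o(1/N)$.

\medskip\noi{\it Step 4: conclusion.} Consider the point process of the marks of large items, using a separate copy of the mark space for each $s$ and one for the rows. Let $f\ge0$ be bounded and continuous. Retain each large item independently with probability $1-\e^{-f(\text{mark})}$. The Laplace functional at $f$ is the probability that nothing is retained. Apply Proposition \ref{tools}(b), with ${\cal N}_e$ the set of items sharing a row with $e$. The first error term is $O(1/N)$, and the second is $o(1)$ by Step 3. So the point process converges to the finite Poisson process whose intensity was found in Step 2.

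The sums of large marks, one for each $s$ and one for the rows, therefore converge to independent compound Poisson vectors. As $\delta\to0$, their characteristic functions converge to those in Section 2.3. Step 1 and \cite[Theorem 3.2]{bil} complete the proof. \hfill$\Box$

\subsection{Proof of Corollary \ref{corC}}

Extend the definition of $\bar A$ by $\bar A^2:=(Nn)^{3/2}$ for $1\le\beta\le3/2$ and $\bar A^2:=Nn^{3/2}$ for $\beta>3/2$. Then $\sum_{i\le N}\bar v_n(x_i)=O_{\rm p}(\bar A^2)$ for every $\beta$. For $\beta<1$ this follows from $\bar v_n(x)\le\bar A^2(x_0/x+(x_0/x)^2)$, and for $\beta\ge1$ from $\bar v_n(x)\le(n/x)^{3/2}$.

By \eqref{u}, $M=O_{\rm p}(\bar A)$. Since $\bar v_k\le(k/n)\bar v_n$ for $k\le n$, deleting a fixed number of rows and columns changes $M$ by $o_{\rm p}(\bar A)$. Expanding \eqref{cov}, we get for every $(t,s)$
\begin{equation}\label{mean}
Nn\,\widehat\gamma_{N,n}(t,s)=\sum_{1\le i,i+s\le N}\ \sum_{1\le u,u+t\le n}X_i(u)X_{i+s}(u+t)-\frac{M^2+o_{\rm p}(\bar A^2)}{Nn}.
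\end{equation}
For $s\ge1$ the double sum is $S^{t,s}_{N,n}(1)+o_{\rm p}(A)$, by the same argument with \eqref{v} in place of \eqref{u}. For $\beta\ge1$ we have $\bar A^2/(Nn)=o(A)$, because $A^2/(Nn)\to\infty$ when $\beta\le3/2$. The corollary now follows from Theorem \ref{thmC}. \hfill$\Box$

\section{Asymptotic distribution of temporal sample covariances}

Let $t\ge0$, $\xi:=\vep^2-1$ and $\xi_i(p):=\vep_i^2(p)-1$. For $\beta<2$ we assume that $\lambda^*\to\lambda^*_\infty\in[0,\infty]$. The normalization is $nb$, where $b$ and the limit are as follows.
\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
& $b$ & ${\cal S}^{t,0}(\tau)$\\ \hline
$\beta<2$ & $N^{1/\beta}$ & ${\cal Z}^*_{\beta,\lambda^*_\infty}(\tau)$\\
$\beta=2$ & $(N\log N+4N\log^+(N^{1/2}/n))^{1/2}$ & $(\psi_1/8)^{1/2}\tau Z$\\
$\beta>2$ & $N^{1/2}$ & $\tau G_t$
\end{tabular}
\end{center}
For $\beta\le2$ the limit is the same process for all $t$. The sequence $(G_t)$ is centered Gaussian with $\E G_tG_{t'}=\cov(g_t(a),g_{t'}(a))$. The centering constant $c_t$ is $0$ for $\beta<1$, $\E[g_t(a);x>1/N]$ for $\beta=1$, and $\gamma(t)$ for $\beta>1$.

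Separating the squared innovations gives, with $k=\fl{n\tau}$,
\[
S^{t,0}_{N,n}(\tau)-Nkc_t=U^t(\tau)+\Delta^t(\tau),
\]
where
\[
U^t(\tau):=\sum_{i=1}^N\big[k(g_t(a_i)-c_t)+Q^t_{ii}(k)\big],\qquad
\Delta^t(\tau):=\sum_{i=1}^Na_i^t\sum_{p\in\Z}d_{i,k}(p)\xi_i(p),
\]
and $d_{i,k}(p):=\sum_{u=1}^ka_i^{2(u-p)}\1(u\ge p)$. The size of $\Delta^t$ is measured by
\[
L_{N,n}:=N\,\E[H(x);x>x_0],\qquad H(x):=\frac{\eta(b\max\{1,nx\})}{bx},\qquad\eta(y):=\E\min\{|\xi|,\xi^2/y\}.
\]
Note that $\eta(y)$ decreases to $0$ and that $y\eta(y)$ is nondecreasing.

\begin{theorem}\label{thmT}
Assume only $\E\vep=0$, $\E\vep^2=1$ and \eqref{mix}.

\smallskip\noi(i) $(nb)^{-1}U^t\Rightarrow{\cal S}^{t,0}$, jointly over $t\ge0$.

\smallskip\noi(ii) The convergence
\begin{equation}\label{T}
(nb)^{-1}\big(S^{t,0}_{N,n}(\tau)-N\fl{n\tau}c_t\big)\Rightarrow{\cal S}^{t,0}(\tau),\qquad\text{jointly over }t\ge0,
\end{equation}
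holds if and only if $L_{N,n}\to0$. This condition is necessary even for the one-dimensional convergence at $t=0$, $\tau=1$.
\end{theorem}

\begin{theorem}\label{thmM}
We have $L_{N,n}\to0$ along all sequences with $N,n\to\infty$ if and only if condition $(M_\beta)$ of Table \ref{tab} holds.
\end{theorem}

\begin{theorem}\label{thmK}
Let $\P(\vep^2>y)$ be regularly varying with index $-\kappa$, where $1<\kappa<\beta\wedge2$. Choose $\tilde A$ with $Nn\P(\vep^2>\tilde A)\to1$, and suppose that $\tilde A/(nb)\to\rho^*\in[0,\infty]$. Let $({\cal L}^t)_{t\ge0}$ be the $\kappa$-stable L\'evy process, independent of $({\cal S}^{t,0})_{t\ge0}$, with
\[
\log\E\,\e^{\ii\sum_t\theta_t{\cal L}^t(\tau)}=\tau\,\E\Psi\Big(\sum_t\theta_tg_t(a)\Big),\qquad\Psi(\theta):=\kappa\int_0^\infty(\e^{\ii\theta y}-1-\ii\theta y)y^{-\kappa-1}\dd y .
\]
Then, jointly over $t\ge0$,
\begin{align*}
(nb)^{-1}\big(S^{t,0}_{N,n}(\tau)-\E S^{t,0}_{N,n}(\tau)\big)&\to_{\rm fdd}{\cal S}^{t,0}(\tau)+\rho^*{\cal L}^t(\tau)&&\text{if }\rho^*<\infty,\\
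\tilde A^{-1}\big(S^{t,0}_{N,n}(\tau)-\E S^{t,0}_{N,n}(\tau)\big)&\to_{\rm fdd}{\cal L}^t(\tau)&&\text{if }\rho^*=\infty.
\end{align*}
\end{theorem}

\begin{corollary}\label{corT}
Put $D_t:=\widehat\gamma_{N,n}(t,0)-(1-t/n)c_t$. Then $(N/b)D_t\to_{\rm d}{\cal S}^{t,0}(1)$, jointly over $t\ge0$, if and only if $L_{N,n}\to0$. In the setting of Theorem \ref{thmK}, $(N/b)D_t\to_{\rm d}{\cal S}^{t,0}(1)+\rho^*{\cal L}^t(1)$ if $\rho^*<\infty$, and $(Nn/\tilde A)D_t\to_{\rm d}{\cal L}^t(1)$ if $\rho^*=\infty$.
\end{corollary}

\begin{remark}
(i) If $\P(\vep^2>y)\sim cy^{-\kappa}$ and $\beta\ne2$, the transition in Theorem \ref{thmK} occurs at $N\asymp n^{\beta'(\kappa-1)/(\beta'-\kappa)}$, where $\beta'=\beta\wedge2$. For $\beta<2$ this can lie on either side of the transition $N\asymp n^\beta$ found in \cite{lpps}.

\smallskip\noi(ii) For $t\ne0$ and $\beta>1$, the factor $1-t/n$ can be dropped only if $N/(nb)\to0$. The centering by $\gamma(t)$ in \cite[Corollary 4.1(i),(iv)]{lpps} needs this restriction.
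\end{remark}

In the proofs we use that $bx_0\ge1$, with $bx_0\to\infty$ for $\beta\ge2$. We also use
\begin{equation}\label{few}
\sum_{i\le N}x_i^{-1}\1(x_i\le x_0)=O_{\rm p}(1/x_0),
\end{equation}
which holds because the sum has $O_{\rm p}(1)$ terms and $1/\min_ix_i=O_{\rm p}(1/x_0)$.

\subsection{The diagonal term}

Let $\Phi(w):=w\eta(1/w)=\E\min\{w|\xi|,w^2\xi^2\}$. Then $\Phi(w)/w$ is nondecreasing and $\Phi(w)/w^2$ is nonincreasing. For one row put $w_p:=d_n(p)/(nb)$ and $w^*:=1/(b\max\{1,nx\})$. We have
\[
w_p\le w^*,\qquad\sum_pw_p\le\frac1{bx},\qquad\sum_pw_p^2=\frac1{(nb)^2}\sum_{u,u'=1}^n\frac{a^{2|u-u'|}}{1-a^4}\ge\frac{cw^*}{bx}.
\]
The two monotonicity properties of $\Phi$ therefore give
\begin{equation}\label{H}
cH(x)\le\sum_p\Phi(w_p)\le H(x).
\end{equation}
The upper bound holds, up to a constant, with $d_{\fl{nT}}$ in place of $d_n$.

Let $J$ be a set of rows determined by the coefficients, $\Delta^t_J$ its contribution to $\Delta^t$, and $H_J:=\sum_{i\in J}H(x_i)$. Split each $w_p\xi(p)$, with the weights taken at time $\fl{nT}$, into the parts where its modulus is at most $1$ and greater than $1$, and center both. Apply Lemma \ref{lemmax} to the first parts, noting that $d_k(p)$ increases with $k$, and the triangle inequality to the second. This gives
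\begin{equation}\label{D}
(nb)^{-1}\E_a\sup_{\tau\le T}|\Delta^t_J(\tau)|\le C\big(H_J+H_J^{1/2}\big).
\end{equation}
Since $H(x)\le\eta(b)/(bx)$, relations \eqref{few} and \eqref{D} show that the rows with $x_i\le x_0$ contribute $o_{\rm p}(nb)$, uniformly in $\tau\le T$. Let $\Delta^\circ$ be the contribution of the other rows to $\Delta^0(1)/(nb)$.

\begin{lemma}\label{lemD}
If $L_{N,n}\to0$, then $\sup_{\tau\le T}|\Delta^t(\tau)|=o_{\rm p}(nb)$. Conversely, $\Delta^\circ=o_{\rm p}(1)$ implies $L_{N,n}\to0$, and $\Delta^\circ=O_{\rm p}(1)$ implies $L_{N,n}=O(1)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{D}. For the converse we use that $\xi\ge-1$, and that $\e^{-z}-1+z\asymp\min\{|z|,z^2\}$ for $z\ge-1$. The weights are at most $1/b$, so for $0<\theta\le4$ and large $N$,
\begin{equation}\label{lap}
\log\E_a\e^{-\theta\Delta^\circ}\asymp G(\theta):=\sum_{i:\,x_i>x_0}\sum_p\Phi(\theta w_{i,p}).
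\end{equation}
Suppose that $L_{N,n}\ge c>0$ along a subsequence. The variables $H(x_i)\1(x_i>x_0)$ are i.i.d.\ and at most $\eta(b)\to0$. By Chebyshev's inequality and \eqref{H}, $G(1)\ge c_1L_{N,n}$ with probability tending to $1$. On this event choose $\theta\in(0,1]$, depending on the coefficients, with $G(\theta)=c_1c$. Since $G(\theta)\ge\theta^2G(1)$, we have $\theta^2\le c/L_{N,n}$.

Now $G(2\theta)\le4G(\theta)$, so \eqref{lap} gives $\E_a\e^{-\theta\Delta^\circ}\ge1+c_2$ and $\E_a\e^{-2\theta\Delta^\circ}\le C$. By the Cauchy--Schwarz inequality, $\P_a(\theta\Delta^\circ<-c_3)\ge c_3$ for some $c_3>0$. Thus $\Delta^\circ$ does not tend to $0$, and it is not tight if $L_{N,n}\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thmT}(i)}

For every $\beta$ we have $(nb)^{-2}\sum_iv_n(x_i,x_i)\le\sum_i(bx_i)^{-2}=O_{\rm p}(1)$. Lemma \ref{lemtight} gives tightness of the part formed by the $Q^t_{ii}$, and the other part is linear in $\fl{n\tau}$. So it suffices to prove finite-dimensional convergence.

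\medskip\noi{\it Case $\beta<2$.} Put $y=bx$ and fix $K>1$. For fixed $y$,
\[
(nb)^{-1}\big(kg_t(a)+Q^t_{11}(k)\big)\to_{\rm fdd}z^*_{\lambda^*_\infty}(\tau;y),\qquad\text{jointly in }t.
\]
If $\lambda^*_\infty=0$, this holds because $g_t(a)/b\to1/(2y)$ and $v_n(x,x)\le(nb)^2\lambda^*y^{-3}$. If $\lambda^*_\infty>0$, Proposition \ref{tools}(c) with $m=b$ gives this limit for $(nb)^{-1}\sum_{u\le k}X(u)X(u+t)$. The diagonal term of the row is negligible by \eqref{D}, as $H(x)\le\eta(b)/y$. Hence the sum of these terms over the rows with $y_i\le K$ has a compound Poisson limit, with intensity $\psi_1y^{\beta-1}\dd y$ on $(0,K]$.

The corresponding sum over the rows with $y_i>K$ has variance at most $CNb^{-2}\E[x^{-2};y>K]\le CK^{\beta-2}$. Its mean, less the centering, is $(k/n)(N/b)(\E[g_t(a);y>K]-c_t)$. This is $O(K^{\beta-1})$ for $\beta<1$. For $\beta\ge1$ it tends to $-\tau\psi_1\int_0^K\chi(y)(2y)^{-1}y^{\beta-1}\dd y$. Letting $K\to\infty$ gives \eqref{Zs}.

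\medskip\noi{\it Case $\beta>2$.} The sum of the $Q^t_{ii}(k)/(nb)$ has second moment at most $C\,\E[x^{-2}/\max\{1,nx\}]\to0$. The classical CLT applies to $\sum_i(g_t(a_i)-c_t)$.

\medskip\noi{\it Case $\beta=2$.} For any $\beta\ge2$, let $U^{t,\circ}$ be obtained from $U^t$ by multiplying $g_t(a_i)$ and $Q^t_{ii}$ by $\1(x_i>x_0)$ and replacing $c_t$ by $\E[g_t(a);x>x_0]$. By \eqref{v}, \eqref{few} and $N\E[x^{-1};x\le x_0]\le C/x_0$,
\begin{equation}\label{Uo}
U^t(\tau)-U^{t,\circ}(\tau)=o_{\rm p}(nb),\qquad\E\,U^{t,\circ}(\tau)^2\le C(nb)^2 .
\end{equation}
Now let $\beta=2$. Pass to a subsequence along which $N\log N/b^2$ converges. The variables $g_t(a)\1(x>x_0)$ are bounded by $N^{1/2}=o(b)$, and their covariances are equivalent to $(\psi_1/8)\log N$. So Lindeberg's theorem applies to the part of $U^{t,\circ}$ that is linear in $k$.

In the other part, the rows with $x>1/(n\log N)$ have total variance $O(Nn^2\log\log N)$ by \eqref{v}, which is negligible. The covariance $\cov_a(Q^t_{11}(k),Q^{t'}_{11}(k'))$ does not depend on the law of $\vep$. Compute it for Gaussian $\vep$ by Isserlis' formula, and subtract the covariance $O(n^2/x)$ of the diagonal terms. The result is equivalent to $n^2\tau\tau'/(2x^2)$ as $nx\to0$. Thus the rows with $x_0<x\le1/(n\log N)$ have total expected conditional covariance
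\[
Nn^2\tau\tau'\big[(\psi_1/2)\log^+(N^{1/2}/n)+o(\log N)\big].
\]
Each row contributes at most $C(nb)^2/\log N$. So the normalized conditional covariances concentrate at their means, and the normalized operator norms tend to $0$. By Proposition \ref{tools}(a), this part is conditionally asymptotically Gaussian with nonrandom covariance. It is therefore asymptotically independent of the linear part. The two covariances add up to $(\psi_1/8)\tau\tau'(nb)^2(1+o(1))$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thmT}(ii)}

Sufficiency follows from part (i) and Lemma \ref{lemD}. For necessity we show that the diagonal term cannot be absorbed by the other one.

\begin{lemma}\label{lemI}
Let $U$ and $\Delta$ be fixed linear combinations of values of $U^t/(nb)$ and $\Delta^t/(nb)$, respectively. Suppose that $(U,\Delta)\to_{\rm d}(U_\infty,\Delta_\infty)$ along a subsequence. Then the limit is infinitely divisible, and its L\'evy measure is concentrated on the axes. In particular, $U_\infty$ and $\Delta_\infty$ are independent if one of them has no Gaussian component.
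\end{lemma}

\begin{proof}
The vector $(U,\Delta)$ is a sum of $N$ i.i.d.\ vectors $(U_i,\Delta_i)$. So the limit is infinitely divisible, and its L\'evy measure is the vague limit of $N\P((U_1,\Delta_1)\in\cdot\,)$ away from the origin. For $\beta\ge2$, $U_\infty$ is Gaussian and the claim is immediate. For $\beta<2$ and large $N$, \eqref{v} and $c_t/b\to0$ give
\[
N\P(|U_1|>\delta,|\Delta_1|>\delta)\le N\P(bx\le K,|\Delta_1|>\delta)+C\delta^{-2}K^{\beta-2}.
\]
The first term on the right tends to $0$ by \eqref{D} and dominated convergence. Let $K\to\infty$.
\end{proof}

Take $U=U^0(1)/(nb)$ and $\Delta=\Delta^0(1)/(nb)$, and suppose that $U+\Delta\to_{\rm d}{\cal S}^{0,0}(1)$. Then $\Delta$ is tight, so $L_{N,n}=O(1)$ by Lemma \ref{lemD}. Consider any subsequential limit $(U_\infty,\Delta_\infty)$. Both $U_\infty$ and $U_\infty+\Delta_\infty$ have the law of ${\cal S}^{0,0}(1)$, whose characteristic function has no zeros. If the two components are independent, then $\Delta_\infty=0$, and Lemma \ref{lemD} finishes the proof. For $\beta<2$, independence follows from Lemma \ref{lemI}.

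Let $\beta\ge2$. Since $U_\infty$ and $U_\infty+\Delta_\infty$ are Gaussian, the L\'evy measure vanishes and the pair is jointly Gaussian. Hence $\E U_\infty\e^{-\Delta_\infty}=-\cov(U_\infty,\Delta_\infty)\E\e^{-\Delta_\infty}$, and we must show that the left side is $0$.

Put $U^\circ:=U^{0,\circ}(1)/(nb)$, and let $U_1^\circ,\Delta_1^\circ$ be the terms of the first row. By \eqref{H} and \eqref{lap}, $\E\e^{-4\Delta^\circ}\le(1+CL_{N,n}/N)^N\le C$. Together with \eqref{Uo}, this makes $U^\circ\e^{-\Delta^\circ}$ uniformly integrable. As the rows are i.i.d., it suffices to prove that
\begin{equation}\label{orth}
N\,\E\,U_1^\circ\e^{-\Delta_1^\circ}\to0 .
\end{equation}
The part of $U_1^\circ$ that depends only on $a_1$ is centered and bounded by $1/(bx_0)$. Moreover $0\le\E_a\e^{-\Delta_1^\circ}-1\le CH(x)\1(x>x_0)$. So this part contributes at most $CL_{N,n}/(bx_0)$ to \eqref{orth}. For the other part, on $\{x>x_0\}$,
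\[
\E_a\big[Q^0_{11}(n)\e^{-\Delta_1^\circ}\big]=\E_a\e^{-\Delta_1^\circ}\sum_{p\ne q}h_n(p,q)m_pm_q,\qquad m_p:=\frac{\E_a[\vep\,\e^{-w_p\xi}]}{\E_a\e^{-w_p\xi}}.
\]
Since $\E\vep=0$, $\E\vep^2=1$ and the denominator is at least $1$, we have $m_p^2\le\E_a(\e^{-w_p\xi}-1)^2\le C\Phi(w_p)$. By \eqref{v} and \eqref{H}, the sum over $p\ne q$ is at most $C(n/x)H(x)$ in absolute value. So this part also contributes at most $CL_{N,n}/(bx_0)$. As $bx_0\to\infty$, \eqref{orth} follows. \hfill$\Box$

\subsection{Proof of Theorem \ref{thmM}}

For $\beta<1$ we have $L_{N,n}\le\eta(b)(N/b)\E[x^{-1};x>x_0]\le C\eta(b)\to0$.

For $\beta=1$, condition $(M_1)$ is equivalent to $\eta(y)\log y\to0$, because
\[
\E[|\xi|;|\xi|>y]\le\eta(y)\le y^{-1/2}\E|\xi|+\E[|\xi|;|\xi|>y^{1/2}].
\]
We always have $L_{N,n}\le C\eta(N)\log N$. For $n=\fl{N^{1/2}}$ we have $L_{N,n}\ge\eta(N)\E[x^{-1};1/N<x\le1/n]\ge c\,\eta(N)\log N$. This settles the case.

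For $\beta>1$, note that $\eta(y)=y^{-1}\E[\xi^2;|\xi|\le y]+\E[|\xi|;|\xi|>y]$. Summing over dyadic ranges of $|\xi|$ shows that $(M_\beta)$ is equivalent to
\[
\eta(y)=O(y^{1-\beta})\ \ (\beta<2),\qquad\eta(y)=O(y^{-1}\log y)\ \ (\beta=2),\qquad\eta(y)=O(y^{-1})\ \ (\beta>2).
\]
In each case this says that $(N/b)\eta(b)$ is bounded; for $\beta=2$, note that $1\le b^2/(N\log N)\le3$. Under $(M_\beta)$ there is $\theta>0$ with $(N/b)\eta(bz)\le Cz^{-\theta}$ for all $z\ge1$. Hence
\[
L_{N,n}\le C\,\E\big[x^{-1}\max\{1,nx\}^{-\theta}\big]\to0,
\]
since $\E x^{-1}<\infty$. Conversely, for large $N$,
\[
L_{N,n}\ge\frac N{2b}\,\eta(nb)\ge\frac N{2nb}\,\eta(b).
\]
If $(M_\beta)$ fails, choose for each $n$ some $N\ge n$ with $(N/b)\eta(b)\ge n^2$. Along this sequence $L_{N,n}\to\infty$. \hfill$\Box$

\subsection{Proofs of Theorem \ref{thmK} and Corollary \ref{corT}}

Let $f(\theta):=\E\e^{\ii\theta\xi}-1$ and fix $\kappa'\in(\kappa,\beta)$. By the stable CLT, $Nnf(\theta/\tilde A)\to\Psi(\theta)$ locally uniformly. Also $|f(\theta)|\le2\Phi(|\theta|)$. By Karamata's theorem, $\Phi$ is regularly varying at $0$ with index $\kappa$, and $\Phi(1/\tilde A)\asymp1/(Nn)$. Potter's bounds and $\Phi(w)\le Cw$ then give
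\begin{equation}\label{pot}
Nn|f(\theta/\tilde A)|\le C(|\theta|+|\theta|^{\kappa'}),\qquad\theta\in\R .
\end{equation}
Take finitely many $\theta_j$, $t_j$ and integers $k_j$ with $k_j/n\to\tau_j$. One row contributes $\tilde A^{-1}\sum_pe_p\xi(p)$ to $\tilde A^{-1}\sum_j\theta_j\Delta^{t_j}(k_j/n)$, where $e_p:=\sum_j\theta_ja^{t_j}d_{k_j}(p)$. Its conditional characteristic function at $1$ is $\Pi:=\prod_p(1+f(e_p/\tilde A))$. We have $|e_p|\le C/x$ and $\sum_p|e_p|\le Cn/x$. So \eqref{pot} gives
\[
N|\Pi-1|\le N\sum_p|f(e_p/\tilde A)|\le Cx^{-\kappa'},
\]
and the right side has finite mean. For fixed $a$ we have $\sum_p|e_p-\sum_j\theta_jg_{t_j}(a)\1(1\le p\le k_j)|=O(1)$. Hence
\[
N(\Pi-1)\to\int_0^\infty\Psi\Big(\sum_j\theta_jg_{t_j}(a)\1(u\le\tau_j)\Big)\dd u .
\]
By dominated convergence and the independence of the rows, $\tilde A^{-1}\Delta^t\to_{\rm fdd}{\cal L}^t$, jointly in $t$. Combine this with Theorem \ref{thmT}(i). When $0<\rho^*<\infty$ the two limits are independent by Lemma \ref{lemI}, since ${\cal L}^t$ has no Gaussian component. This proves Theorem \ref{thmK}.

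For the corollary, note that $\bar A^2/(Nn)=o(nb)$ for every $\beta$. So \eqref{mean} gives
\[
NnD_t=S^{t,0}_{N,n}(1-t/n)-N(n-t)c_t+o_{\rm p}(nb).
\]
The first claim follows from Theorem \ref{thmT}(ii). The others follow from Theorem \ref{thmT}(i) and the preceding argument with $k_j=n-t_j$. \hfill$\Box$

\appendix
\section{Appendix}

\noi{\it Proof of Lemma \ref{lemmax}.} We use two standard devices: the representation of monotone functions as mixtures of indicators, familiar from empirical process theory \cite{vw}, and decoupling by a random partition \cite{dg}. It is enough to treat finite sums.

Choose independent $T_j\in\{0,\dots,K,\infty\}$, independent of the $\zeta$'s, with $\P(T_j\le k)=f_j(k)$. Given the $T_j$, the process $k\mapsto\sum_j\zeta_j\1(T_j\le k)$ is a martingale. Jensen's and Doob's inequalities give the first bound.

For the second, let $I$ contain each index independently with probability $1/2$. The double sum equals
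\[
4\,\E_I\sum_{j\in I}f_j(k)\zeta_j\sum_{l\notin I}c_{jl}\zeta_l' .
\]
Apply Jensen's inequality, and then the first bound conditionally on $I$ and $(\zeta'_l)_{l\notin I}$. Since $\P(j\in I,\,l\notin I)=1/4$, the resulting constant is $16\cdot4/4=16$. \hfill$\Box$

\medskip\noi{\it Proof of Lemma \ref{lemtight}.} Fix $T$ and let $K=\fl{nT}$. Write $Q(k;\vep,\vep)$ for $A^{-1}\sum_iQ^t_{i,i+s}(k)$, displaying the two innovation factors. For the pair $(i,j)=(i,i+s)$,
\[
h_k(p,q)=a_i^{(q-p)^+}a_j^{(p-q)^+}\sum_{u=1}^k(a_ia_j)^{u-p\vee q}\,\1(u\ge p\vee q).
\]
So the ratio $h_k(p,q)/h_K(p,q)$ lies in $[0,1]$ and increases with $k$. For $p\ge q$ it depends only on the index $(i,p)$ of the first innovation. For $p<q$ it depends only on the index $(j,q+t)$ of the second. Thus Lemma \ref{lemmax} applies to each of these two parts of $Q$.

Write $\vep=\vep'+\vep''$, where $\vep'$ is the centered truncation of $\vep$ at a level chosen so that $\E\vep''^2\le\delta$. The difference $Q(\cdot\,;\vep,\vep)-Q(\cdot\,;\vep',\vep')$ equals $Q(\cdot\,;\vep',\vep'')+Q(\cdot\,;\vep'',\vep)$. By Lemma \ref{lemmax} and \eqref{v},
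\[
\E_a\max_{k\le K}|Q(k;\vep,\vep)-Q(k;\vep',\vep')|^2\le C\delta W .
\]
The variable $\vep'$ is bounded. So the same decoupling and two applications of Rosenthal's inequality give, for $0\le k-l\le n$,
\[
\E_a|Q(k;\vep',\vep')-Q(l;\vep',\vep')|^4\le C_\delta\Big(A^{-2}\sum_iv_{k-l}(x_i,x_{i+s})\Big)^2\le C_\delta W^2\Big(\frac{k-l}n\Big)^2 .
\]
Apply \cite[Theorem 10.2]{bil} on blocks of length about $\theta n$. The conditional probability that $Q(\cdot\,;\vep',\vep')$ oscillates by more than $\epsilon$ within a time $\theta n$ is then at most $C_\delta W^2\theta/\epsilon^4$ for large $n$. Since $W=O_{\rm p}(1)$, the lemma follows on letting $\theta\to0$ and then $\delta\to0$. \hfill$\Box$

\medskip\noi{\it Proof of \eqref{tail}.} The substitution $y_1=r\omega$, $y_2=r(1-\omega)$ gives
\[
\mu\big(y_1y_2(y_1+y_2)<1/z\big)=\frac{z^{-2\beta/3}}{2\beta}\int_0^1(\omega(1-\omega))^{\beta/3-1}\dd\omega,
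\]
which is the first bound. Next, $F>z$ implies $y_2<1/(zy_1\max\{1,y_1\})$. By symmetry,
\[
\mu(F>z,\ y_1\vee y_2>\vartheta)\le\frac{2z^{-\beta}}\beta\int_\vartheta^\infty\frac{\dd y_1}{y_1\max\{1,y_1\}^\beta},
\]
which gives the third bound. For $z\ge1$, the second bound follows by taking $\vartheta=z^{-1/2}$ and adding $\mu((0,\vartheta]^2)=Cz^{-\beta}$. For $z<1$ it follows from the first. \hfill$\Box$

\end{document}
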